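\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{pifont}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Que}[Teo]{Question}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Llr}{\Longleftrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\VR}{\mathcal{O}}
\newcommand{\PI}{\mathfrak{p}}
\newcommand{\QI}{\mathfrak{q}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\NI}{\mathfrak{n}}
\DeclareMathOperator{\QF}{Quot}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Generators of extensions of valuation rings]{Essential finite generation and the number of generators for arbitrary extensions of valuation rings}
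\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knaf's conjecture, proved by Datta, says when the valuation ring of a finite extension of a valued field is essentially finitely generated over the valuation ring of the ground field. We give the criterion for arbitrary field extensions, and we determine the least number of generators, finite or infinite, of every extension of valuation rings. We also decide when finitely many generators suffice without localizing, and show that no extra generator is then needed. Finally, we extend Knaf's criterion, locally and globally, to the normalization of any finitely generated domain over any valuation ring.
\end{abstract}

\maketitle

\section{Introduction}
Consider a field extension $L|K$, not necessarily algebraic, a valuation $\omega$ of $L$ and its restriction $\nu$ to $K$, with valuation rings $\VR_\omega$ and $\VR_\nu$. If $A$ is a subring of $\VR_\omega$, write $A_\omega$ for its localization at the center of $\omega$, and set
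\[
\mu(\omega|\nu)=\min\{|X| \mid X\subseteq\VR_\omega\mbox{ and }\VR_\omega=\VR_\nu[X]_\omega\}.
\]
This cardinal is finite exactly when $\VR_\omega$ is essentially finitely generated over $\VR_\nu$, that is, a localization of a finitely generated $\VR_\nu$-algebra. We answer the following.

\begin{Que}\label{que}
\begin{description}
\item[(i)] For which extensions is $\mu(\omega|\nu)$ finite?
\item[(ii)] What is its value?
\item[(iii)] When do finitely many generators suffice without localizing?
\end{description}
\end{Que}

The first question comes from the ramification theoretic approach to local uniformization. For finite $L|K$, Knaf showed that the defect must be trivial and that the initial index must equal the ramification index \cite[Theorem 4.1]{CN}, and he conjectured the converse. Cutkosky and Novacoski proved it for valuations centered at excellent two-dimensional local domains and, under a separability hypothesis, for Abhyankar valuations \cite[Theorems 1.4 and 1.5]{CN}. Cutkosky removed that hypothesis \cite{CutAb} and treated function fields of characteristic zero \cite{Cut0}. Datta then proved the conjecture for all finite extensions \cite{Dat}. His theorem is our starting point; we use it and do not reprove it.

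The other two questions have been answered in special cases. For finite extensions of complete discrete valuation rings, one generator suffices if the residue extension is separable \cite[III, \S 6]{Ser}, and in general the number of generators is governed by the module of differentials; see \cite{dS}, and \cite{BM} for fields. For finite inertial extensions, Kuhlmann and Novacoski show that $\mu(\omega|\nu)\le 1$, that localization cannot always be avoided, and that two algebra generators suffice when it can \cite[Theorems 1.3, 1.5 and 1.6]{KN}. For pure extensions satisfying Knaf's conditions, Novacoski bounds $\mu(\omega|\nu)$ by the ramification index \cite[Proposition 1.3]{Nov}. Explicit generating sets, in general infinite, are constructed for extensions of prime degree in \cite{CK} and for simple algebraic extensions in \cite{Nov,NS}.

Our standing notation is
\begin{equation}\label{sit}
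\left\{\begin{array}{ll}
L|K & \mbox{any field extension, with }n=\trdeg_KL,\\
\omega,\ \nu=\omega|_K & \mbox{a valuation of $L$ and its restriction,}\\
W=\VR_\omega,\ V=\VR_\nu & \mbox{their rings, with maximal ideals }\MI_\omega,\ \MI_\nu,\\
\Gamma_\omega,\ \Gamma_\nu & \mbox{their value groups,}\\
\ell=L\omega,\ k=K\nu & \mbox{their residue fields,}\\
K^h\subseteq L^h & \mbox{the henselizations of $K$ and $L$.}
\end{array}\right.
\end{equation}
The \textbf{ramification index} and the \textbf{initial index} are
\[
e(\omega|\nu)=(\Gamma_\omega:\Gamma_\nu)\quad\mbox{and}\quad
\epsilon(\omega|\nu)=|\{\gamma\in\Gamma_\omega\mid 0\le\gamma<(\Gamma_\nu)_{>0}\}|.
\]
We say that $\omega|\nu$ is of \textbf{Gauss type} if $L|K$ is finitely generated and $\trdeg_k\ell=n$. This includes all finite extensions. In this case choose $t=(t_1,\ldots,t_n)$ in $W$ lifting a transcendence basis $\bar t$ of $\ell|k$. Then $\omega$ restricts to the Gauss extension of $\nu$ on $K(t)$, and the \textbf{defect} is
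\[
d(\omega|\nu)=\frac{[L^h:K(t)^h]}{e(\omega|\nu)\,[\ell:k(\bar t)]}.
\]
It does not depend on $t$ (\cite{Ohm}, \cite[Theorem 1.5]{KNa}), and for $n=0$ it is the usual defect.

Counting generators requires three more invariants. Let $\rho(L|K)$ be the least cardinality of a set of field generators of $L|K$, and let
\[
\delta(\omega|\nu)=\dim_\ell\,(\Omega_{W|V}\otimes_W\ell).
\]
For a finite dimensional $K^h$-subspace $U$ of the compositum $LK^h\subseteq L^h$ and for $z\in LK^h\setminus U$, the \textbf{distance} from $z$ to $U$ is the initial segment
\[
\Lambda(z,U)=\{\gamma\in\Gamma_\nu\mid\gamma\le\omega(z-u)\mbox{ for some }u\in U\}.
\]
Its cofinality $\cf\Lambda(z,U)$ is $0$, $1$ or infinite. We put
\[
c(\omega|\nu)=\sup_{z,U}\,\cf\Lambda(z,U).
\]

Three conditions will be compared:\\
\noindent\ding{182}. The cardinal $\mu(\omega|\nu)$ is finite.\\
\noindent\ding{183}. $\omega|\nu$ is of Gauss type, $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$.\\
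\noindent\ding{184}. $\omega|\nu$ is of Gauss type and $c(\omega|\nu)\le1$.

\begin{Teo}\label{TeoA}
Keep the notation (\ref{sit}). If $\nu$ is nontrivial, then
\[
\mbox{\ding{182}}\Llr\mbox{\ding{183}}\Llr\mbox{\ding{184}}.
\]
If $\nu$ is trivial, then \ding{182} holds if and only if $L|K$ is finitely generated and $\trdeg_k\ell\ge n-1$.
\end{Teo}

The last assertion is the classical description of divisorial valuations, included for completeness. Condition \ding{184} extends Datta's condition that $W^h$ be a finite $V^h$-module (see Lemma \ref{dist}). The theorem is proved in Sections \ref{SecRed} and \ref{SecDist}. Our second result answers Question \ref{que} \textbf{(ii)} with no hypothesis on the extension.

\begin{Teo}\label{TeoB}
Keep the notation (\ref{sit}).
\begin{description}
\item[(i)] If \ding{182} holds, then $\mu(\omega|\nu)=n$ when $W$ is a localization of a polynomial ring over $V$, and otherwise
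\[
\mu(\omega|\nu)=\max\{n+1,\ \delta(\omega|\nu)\}.
\]
Moreover, if $W=V[x_1,\ldots,x_r]_\omega$, then the ideal of relations among the $x_i$, localized at the center of $\omega$, is generated by $r-n$ elements.
\item[(ii)] If \ding{182} fails, then
\[
\mu(\omega|\nu)=\max\{\aleph_0,\ \rho(L|K),\ c(\omega|\nu)\}.
\]
If in addition $\omega|\nu$ is of Gauss type, then $\mu(\omega|\nu)=c(\omega|\nu)$.
\end{description}
\end{Teo}

The exceptional case in \textbf{(i)} is unavoidable: for trivial $\omega$ it says that $L|K$ is purely transcendental. Under \ding{182}, the number $\delta(\omega|\nu)$ is $s$ or $s+1$, where $s=\dim_\ell\Omega_{\ell|k}$, and Proposition \ref{delta} says which. So if $\ell|k$ is separable, then $n+1$ generators and one relation suffice. In particular, \emph{a finite extension which satisfies Knaf's conditions and has separable residue extension is essentially generated by one element}. Theorem \ref{TeoB} is proved in Section \ref{SecB}.

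For finite $L|K$, let $\omega=\omega_1,\ldots,\omega_m$ be the extensions of $\nu$ to $L$, with valuation rings $W=W_1,\ldots,W_m$. For $i\ge2$, the ring $WW_i$ is the finest common coarsening of $W$ and $W_i$, and $\Delta_i=\omega_i\big((WW_i)^\times\big)$ is a nonzero convex subgroup of $\Gamma_{\omega_i}$. A convex subgroup is \textbf{principal} if it is the smallest one containing some element.

\begin{Teo}\label{TeoC}
With the notation (\ref{sit}), $W$ is a finitely generated $V$-algebra if and only if $L|K$ is finite, $d(\omega|\nu)=1$, $\epsilon(\omega|\nu)=e(\omega|\nu)$, and $\Delta_2,\ldots,\Delta_m$ are principal. In that case $W$ is generated as a $V$-algebra by $\mu(\omega|\nu)$ elements.
\end{Teo}

In finite rank every convex subgroup is principal, so no localization is needed in \cite[Theorems 1.4 and 1.5]{CN}. The proof of Theorem \ref{TeoC} is in Section \ref{SecC}.

Knaf's conjecture can also be read as a statement on the local rings of the integral closure of $V$. We prove it with $V$ replaced by any finitely generated $V$-algebra $B\supseteq V$ which is a domain. Let $\widetilde B$ be the integral closure of $B$ in a finite extension of $\QF(B)$. Call a prime $P$ of $\widetilde B$ \textbf{generic} if it is minimal among the primes lying over $\PI=P\cap V$. We will see that $\widetilde B_P$ is then a valuation ring of Gauss type over $V_\PI$. Call $P$ \textbf{good} if this extension has $d=1$ and $\epsilon=e$.

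\begin{Teo}\label{TeoD}
Let $V$ be any valuation ring, and let $B$ and $\widetilde B$ be as above.
\begin{description}
\item[(i)] Let $Q$ be a prime of $\widetilde B$ over $\MI_\nu$. Then $\widetilde B_Q$ is essentially finitely generated over $V$ if and only if every generic prime $P\subseteq Q$ over $\MI_\nu$ is good.
\item[(ii)] $\widetilde B$ is a finite $B$-module if and only if all its generic primes are good.
\end{description}
\end{Teo}

For $B=V$, part \textbf{(i)} is Datta's theorem and part \textbf{(ii)} amounts to \cite[Theorem 18.6]{End}. The closest result in higher dimension is Lyu's theorem that $\widetilde B$ is always finite when $V$ is Japanese \cite{Lyu}. Theorem \ref{TeoD} assumes nothing on $V$ and decides each ring and each point separately. It is proved in Section \ref{SecD}.

\section{Preliminaries}

We first record the results from the literature on which the proofs rest.

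\begin{Teo}[{\cite[Theorem 4.1]{CN}, \cite[Theorem 1.2]{Dat}}]\label{Datta}
If $L|K$ is finite, then \ding{182} holds if and only if $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$.
\end{Teo}

\begin{Teo}[{\cite{Nag}, \cite[Tags 053E and 00QK]{St}}]\label{Nagata}
Let $B$ be a finitely generated algebra over a valuation ring $V$.
\begin{description}
\item[(i)] A finite $B$-module which is torsion-free over $V$ is finitely presented over $B$.
\item[(ii)] If $B$ is a domain containing $V$, then every irreducible component of $\Spec(B/\MI_\nu B)$ has dimension $\trdeg_K\QF(B)$.
\end{description}
\end{Teo}

\begin{Teo}[{Zariski's Main Theorem, \cite[Tag 00Q9]{St}}]\label{ZMT}
Let $B$ be a finitely generated $C$-algebra which is quasi-finite at a prime $\QI$, and let $B'$ be the integral closure of $C$ in $B$. Then $B'_g=B_g$ for some $g\in B'\setminus\QI$.
\end{Teo}

The next statement is a consequence of the work of Raynaud and Gruson \cite{RG}.

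\begin{Teo}[{\cite[Tag 0ASX]{St}}]\label{RG}
Let $A\to T$ be a flat local homomorphism, essentially of finite type, with $A$ henselian. Then the $A$-module $T$ is a filtered colimit of free $A$-modules whose transition maps are injective modulo the maximal ideal of $A$.
\end{Teo}

We use the following facts without further reference; see \cite[Chapters V and VI]{Bou} and \cite[\S\S 17, 18]{End}. The integral closure of a ring in a field is the intersection of the valuation rings containing it, and for a local ring it suffices to take those dominating it. Suppose that $L|K$ is finite and that $D$ is the integral closure of $V$ in $L$. Then the maximal ideals of $D$ are the $\mathfrak M_i=D\cap\MI_{\omega_i}$, and $D_{\mathfrak M_i}=W_i$. Furthermore, $W/\MI_\nu W$ has finite dimension over $k$, and $L\otimes_KK^h$ is the product of the henselizations of $L$ at $\omega_1,\ldots,\omega_m$. The following lemma is also standard.

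\begin{Lema}\label{contract}
Let $R$ be an integrally closed local domain, $D$ its integral closure in a finite extension $L$ of $\QF(R)$, and $\mathfrak M$ a maximal ideal of $D$. Then $D_{\mathfrak M}\cap\QF(R)=R$.
\end{Lema}
\begin{proof}
After enlarging $L$ we may suppose it normal over $\QF(R)$. The maximal ideals of $D$ are then conjugate. An element of $D_{\mathfrak M}\cap\QF(R)$ therefore lies in the localization of $D$ at each of them, hence in $D\cap\QF(R)=R$.
\end{proof}

The next examples, which are not used in the proofs, illustrate the terms in Theorem \ref{TeoB}.

\begin{Exa}
The classical invariants do not determine $\mu$. Let $k=\mathbb F_p(a)$ with $a$ transcendental, and let $V=k[\pi]_{(\pi)}$. Both
\[
V[x]/\big((x^p-a)^2-\pi\big)\quad\mbox{and}\quad V[x,y]/(x^p-a,\ y^2-\pi)
\]
are discrete valuation rings with $\ell=k(a^{1/p})$, $\epsilon=e=2$ and $d=1$. The first has $\mu=\delta=1$ and the second has $\mu=\delta=2$.
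\end{Exa}

\begin{Exa}
Every infinite regular cardinal $\lambda$ is the value of $\mu$ for a quadratic extension. Let $H=\bigoplus_{\alpha<\lambda}\Z$, ordered by the sign of the last nonzero coordinate. Take $\Gamma_\nu=\Z\times H$ with the lexicographic order, $a\in K$ of value $(1,0)$, and $L=K(\sqrt a)$. Then $\Lambda(\sqrt a,0)=\Z_{\le0}\times H$ has cofinality $\lambda=|\Gamma_\nu|$, so $\mu=c=\lambda$.
\end{Exa}

\begin{Exa}
Let $K=\Q((\pi))$, and let $\omega$ be the monomial valuation on $K(x)$ with $\omega(\pi)=1$ and $\omega(x)=\sqrt2$. Finite dimensional $K$-subspaces are closed, so every distance is bounded above in $\Z$ and $c=1$. But $\ell=k$, so $\omega|\nu$ is not of Gauss type and $\mu=\aleph_0$.
\end{Exa}

\section{Reduction to finite extensions}\label{SecRed}

\begin{Lema}\label{gauss}
If $\omega|\nu$ is of Gauss type, then \ding{182} holds if and only if $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$.
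\end{Lema}
\begin{proof}
Let $t$ lift a transcendence basis of $\ell|k$. The Gauss valuation on $K(t)$ has ring $V[t]_\omega$ and value group $\Gamma_\nu$. The ring $W$ is essentially finitely generated over $V$ if and only if it is so over $V[t]_\omega$. Now apply Theorem \ref{Datta} to $L|K(t)$.
\end{proof}

We need a local Noether normalization which keeps track of differentials and is valid over every residue field.

\begin{Lema}\label{noether}
Let $B\supseteq V$ be a domain, finitely generated over $V$, and put $n=\trdeg_K\QF(B)$. Let $\QI$ be a prime of $B$ over $\MI_\nu$, with residue field $\kappa$. There is a transcendence basis $t_1,\ldots,t_n\in B$ of $\QF(B)|K$ such that $B$ is quasi-finite over $V[t]$ at $\QI$ and $dt_1,\ldots,dt_n$ are linearly independent in $\Omega:=\Omega_{B|V}\otimes_B\kappa$.
\end{Lema}
\begin{proof}
By Nakayama's lemma, $\dim_\kappa\Omega\ge\dim\Omega_{\QF(B)|K}\ge n$. Choose elements of $B$ whose residues have differentials forming a basis of $\Omega_{\kappa|k}$. Then $\kappa$ is algebraic over the field generated by these residues over $k$. So among the chosen elements there are $t_1,\ldots,t_{j_0}$ whose residues form a transcendence basis of $\kappa|k$. Their differentials are independent in $\Omega_{\kappa|k}$, hence in $\Omega$.

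Suppose that $t_1,\ldots,t_j$ have been chosen, with $j\ge j_0$. Let $(R_j,\NI_j,k_j)$ be the localization of $V[t_1,\ldots,t_j]$ at the contraction of $\QI$, and let $A_j=B_\QI/\NI_jB_\QI$. This is a noetherian local $k_j$-algebra whose residue field $\kappa$ is finite over $k_j$. We will arrange that
\begin{equation}\label{ind}
\dim A_j\le n-j\quad\mbox{and}\quad dt_1,\ldots,dt_j\mbox{ are independent in }\Omega.
\end{equation}
This holds for $j=j_0$, since $\dim B_\QI/\MI_\nu B_\QI=n-j_0$ by Theorem \ref{Nagata} \textbf{(ii)}.

Assume (\ref{ind}) for some $j<n$, and take $a\in B$ with $da$ outside the span of $dt_1,\ldots,dt_j$. If $\dim A_j=0$, set $t_{j+1}=a$. Otherwise prime avoidance gives $b\in\QI$ whose image lies in no minimal prime of $A_j$. Let $\mathfrak r$ be one of these primes. In the local domain $A_j/\mathfrak r$ the elements algebraic over $k_j$ form a field, whereas $b^N-b^{N'}$ is a nonzero nonunit for $1\le N<N'$. Hence $a+b^N$ is algebraic over $k_j$ modulo $\mathfrak r$ for at most one $N\ge1$. We can therefore choose $N\ge2$ such that $t_{j+1}=a+b^N$ is transcendental over $k_j$ modulo every minimal prime of $A_j$.

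We have $dt_{j+1}=da$ in $\Omega$. Let $\varphi\in R_j[Y]$ lift the minimal polynomial over $k_j$ of the residue of $t_{j+1}$ in $\kappa$. Then $\varphi(t_{j+1})$ belongs to $\NI_{j+1}$ and to no minimal prime of $A_j$. Thus $\dim A_{j+1}<\dim A_j$, and (\ref{ind}) holds for $j+1$.

At the end $A_n$ is finite over $k_n$, which is the asserted quasi-finiteness. By Theorem \ref{ZMT}, $\QF(B)$ is algebraic over $K(t)$, so $t$ is a transcendence basis.
\end{proof}

\begin{Prop}\label{reduce}
If \ding{182} holds, there is a transcendence basis $t_1,\ldots,t_n\in W$ of $L|K$ such that $W\cap K(t)=V[t]_\omega$ and the $dt_i$ are linearly independent in $\Omega_{W|V}\otimes\ell$. If moreover $\nu$ is nontrivial, the residues of the $t_i$ are algebraically independent over $k$.
\end{Prop}
\begin{proof}
Write $W=B_\omega$ with $B$ finitely generated over $V$, and take $t$ from Lemma \ref{noether} for $\QI=B\cap\MI_\omega$. Let $D\subseteq W$ be the integral closure of $V[t]$ in $L$. Theorem \ref{ZMT} gives $B\subseteq D_\omega$, so $W=D_\omega$. Thus $W$ is the localization at a maximal ideal of the integral closure of $R=V[t]_\omega$ in $L$. By Lemma \ref{contract}, $R=W\cap K(t)$. In particular $R$ is a valuation ring.

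Now let $0\ne a\in\MI_\nu$, and suppose that some $f\in V[t]\cap\MI_\omega$ has a unit coefficient. Since $V[t]\cap\MI_\omega\supseteq\MI_\nu V[t]$, the ring $R$ is contained in the ring of the Gauss valuation with respect to $t$. Hence $f/a\notin R$, and so $a/f\in R$. Write $au=fv$ with $u,v\in V[t]$ and $u\notin\MI_\omega$. Comparing Gauss values gives $v/a\in V[t]$. Then $u=f\cdot(v/a)\in\MI_\omega$, a contradiction.
\end{proof}

\begin{Cor}[\ding{182} $\Llr$ \ding{183}]\label{onetwo}
If $\nu$ is nontrivial, then \ding{182} and \ding{183} are equivalent. If $\nu$ is trivial, the last assertion of Theorem \ref{TeoA} holds.
\end{Cor}
\begin{proof}
Condition \ding{182} forces $L|K$ to be finitely generated, so the first assertion follows from Proposition \ref{reduce} and Lemma \ref{gauss}.

Let $\nu$ be trivial. If \ding{182} holds, the ring $K[t]_\omega$ of Proposition \ref{reduce} is a noetherian valuation ring. Its dimension is at most one, so $\trdeg_k\ell\ge n-1$. Conversely, let $L|K$ be finitely generated with $\trdeg_k\ell\ge n-1$. If $\omega$ is trivial, there is nothing to prove. Otherwise take $0\ne\tau\in\MI_\omega$ and $t_1,\ldots,t_{n-1}\in W$ with algebraically independent residues. Then $\omega$ is trivial on $K_1=K(t_1,\ldots,t_{n-1})$, so $\tau$ is transcendental over $K_1$. The integral closure $D$ of $K_1[\tau]$ in $L$ is a Dedekind domain, finite over $K_1[\tau]$. The valuation ring $D_\omega$ of $L$ is dominated by $W$, hence equal to $W$.
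\end{proof}

\section{Distances}\label{SecDist}

Let $V^h$ and $W^h$ be the valuation rings of $K^h$ and $L^h$, which are the henselizations of $V$ and $W$. Put $L'=LK^h$ and $W'=W^h\cap L'$. In this section and the next, $U$ denotes a finite dimensional $K^h$-subspace of $L'$.

\begin{Lema}\label{dist}
We have $c(\omega|\nu)\le1$ if and only if all the $V^h$-modules $U\cap W'$ are finite. For an infinite cardinal $\lambda$, we have $c(\omega|\nu)\le\lambda$ if and only if each of them is generated by at most $\lambda$ elements.
\end{Lema}
\begin{proof}
For $z\notin U$, taking the coefficient of $z$ gives an isomorphism
\[
\big((U+K^hz)\cap W'\big)/(U\cap W')\simeq\{0\}\cup\{a\in (K^h)^\times\mid-\omega(a)\in\Lambda(z,U)\}.
\]
Nonzero elements $a_i$ generate the right hand side if and only if the $-\omega(a_i)$ are cofinal in $\Lambda(z,U)$. So its least number of generators is $\cf\Lambda(z,U)$. Both assertions follow, using induction on $\dim U$.
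\end{proof}

As in the arguments of Knaf and Datta, we compare generators before and after base change to $V^h$. For $X\subseteq W$, let $H(X)$ be the localization of $V[X]\otimes_VV^h$ at the preimage of the maximal ideal of $W'$. The natural map $H(X)\to W'$ has image $V^h[X]_\omega$, and $H(X)$ is the colimit of the $H(Y)$ over the finite subsets $Y$ of $X$.

\begin{Lema}\label{base}
The map $H(W)\to W'$ is an isomorphism. In particular, $W=V[X]_\omega$ implies $W'=V^h[X]_\omega$.
\end{Lema}
\begin{proof}
The natural map identifies $W^h$ with the henselization of $H(W)$ \cite[Tag 08HU]{St}. So $H(W)\to W^h$ is faithfully flat. Hence $H(W)$ is a subring of $W^h$ and equals $W^h\cap\QF(H(W))=W^h\cap L'$.
\end{proof}

\begin{Lema}\label{ML}
If $Y\subseteq W$ is finite and $T=V^h[Y]_\omega$, then $U\cap T$ is a finite $V^h$-module.
\end{Lema}
\begin{proof}
Write $T$ as a colimit of free modules $F_i$ as in Theorem \ref{RG}, and let $\MI$ be the maximal ideal of $V^h$. Every nonzero element of $F_i\otimes K^h$ has the form $ay$ with $a\in(K^h)^\times$ and $y\in F_i\setminus\MI F_i$. The image of $y$ in $T$ lies outside $\MI T$. Therefore the image of $ay$ in $T\otimes K^h$ is nonzero, and it lies in $T$ only if $a\in V^h$. In other words, $F_i\subseteq T$ and $K^hF_i\cap T=F_i$.

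Choose finitely many elements of $U\cap T$ with the same $K^h$-span as $U\cap T$. They lie in a finite free direct summand $F$ of some $F_i$. As $K^hF\cap T=F$, we get $U\cap T=U\cap F$. The module $F/(U\cap F)$ is finite and torsion-free, hence free. So $U\cap F$ is a direct summand of $F$.
\end{proof}

Together with Corollary \ref{onetwo}, these three lemmas give \ding{182} $\Lra$ \ding{184} for nontrivial $\nu$. The next proposition therefore completes the proof of Theorem \ref{TeoA}. It uses the well known fact that valuation bases stay independent over immediate extensions (see \cite{BCK}), and it is close in spirit to the comparison of defects in \cite{GMP}.

\begin{Prop}[\ding{184} $\Lra$ \ding{183}]
If $\omega|\nu$ is of Gauss type and $c(\omega|\nu)\le1$, then $\epsilon(\omega|\nu)=e(\omega|\nu)$ and $d(\omega|\nu)=1$.
\end{Prop}
\begin{proof}
Replacing $L|K$ by $L'|K^h$ changes none of the invariants, so let $K$ be henselian. Put $I=\{\gamma\in\Gamma_\omega\mid0\le\gamma<(\Gamma_\nu)_{>0}\}$. Distinct elements of $I$ are incongruent modulo $\Gamma_\nu$. Since $e(\omega|\nu)$ is finite, $I$ is finite and every distance is nonempty. By hypothesis every distance then has a maximum. For $z\ne0$ we have $\omega(z)-\max\Lambda(z,0)\in I$. So $I$ meets every class of $\Gamma_\omega/\Gamma_\nu$, and $\epsilon(\omega|\nu)=e(\omega|\nu)$.

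Let $z\notin U$ and $\alpha=\max\Lambda(z,U)$. Those values $\omega(z-u)$, $u\in U$, which are at least $\alpha$ form a nonempty subset of the finite set $\alpha+I$. So $z+U$ contains an element $z'$ of largest value, and $\omega(z'+u)=\min\{\omega(z'),\omega(u)\}$ for all $u\in U$. By induction, every $U$ has a basis $z_1,\ldots,z_r$ such that
\begin{equation}\label{valbasis}
\omega\Big(\sum a_iz_i\Big)=\min_i\{\omega(a_i)+\omega(z_i)\}\quad\mbox{for all }a_i\in K.
\end{equation}

Let $M$ be a maximal immediate extension of $K$. Consider any valued field containing $L$ and $M$ as valued subfields over $K$, and write $\omega$ for its valuation too. For $0\ne a_i\in M$ there is $b_i\in K$ with $\omega(a_i-b_i)>\omega(a_i)$, and (\ref{valbasis}) gives
\[
\omega\Big(\sum a_iz_i-\sum b_iz_i\Big)>\omega\Big(\sum b_iz_i\Big)=\min_i\{\omega(a_i)+\omega(z_i)\}.
\]
Thus (\ref{valbasis}) holds for $a_i\in M$. It follows that $L$ and $M$ are linearly disjoint over $K$, that the valuation of $LM$ is determined by those of $L$ and $M$, and that $LM|L$ is immediate.

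Let $t$ lift a transcendence basis of $\ell|k$, give $M(t)$ the Gauss valuation, and put $A=L^h\otimes_{K(t)^h}M(t)^h$. Each residue field of $A$ is finite over $M(t)^h$, so it carries a unique valuation extending that of $M(t)^h$. Since $K(t)^h$ is henselian, this valuation induces $\omega$ on $L$. By the preceding paragraph, $L\otimes_{K(t)}M(t)$ is a field $LM$, and all residue fields of $A$ induce the same valuation on it. On the other hand, $A$ is a direct factor of
\[
L\otimes_{K(t)}M(t)^h=LM\otimes_{M(t)}M(t)^h,
\]
which is a product of henselizations of $LM$ at distinct valuations. So $A=(LM)^h$, and $[L^h:K(t)^h]=[(LM)^h:M(t)^h]$. As $LM|L$ and $M(t)|K(t)$ are immediate, $d(\omega|\nu)$ is the defect of $LM|M(t)$. The maximal field $M$ is defectless, and by the stability theorem a Gauss extension of a defectless field is defectless (\cite{Ohm}, \cite[Theorem 1.1]{Kuh}). Hence $d(\omega|\nu)=1$.
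\end{proof}

\section{Proof of Theorem \ref{TeoB}}\label{SecB}

\subsection{Finitely many generators}
We start with the closed fiber of a finite extension.

\begin{Lema}\label{artin}
A finite dimensional local $k$-algebra $A$ with residue field $\ell$ is generated by $r=\max\{1,\dim_\ell\Omega_{A|k}\otimes\ell\}$ elements.
\end{Lema}
\begin{proof}
Take $y_1,\ldots,y_r\in A$ whose differentials span $\Omega_{A|k}\otimes\ell$. Let $k_s=k(\theta)$ be the separable closure of $k$ in $\ell$. There is $\beta\in k_s$ with $k(\bar y_1+\beta)\supseteq k_s$. Indeed, if $k$ is finite, then $\ell=k_s$ and we take $\beta=\theta-\bar y_1$. If $k$ is infinite, the primitive element theorem gives $\beta\in k\theta$ with $k(\bar y_1+\beta)=k(\bar y_1,\theta)$. By Hensel's lemma $\beta$ lifts to $b\in A$ which is separable over $k$, so that $db=0$. Replace $y_1$ by $y_1+b$, and put $A'=k[y_1,\ldots,y_r]$.

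By Nakayama's lemma $\Omega_{A|A'}=0$, so $A$ is unramified over the local ring $A'$. Thus $\MI_{A'}A=\MI_A$, and $\ell$ is separable over the residue field of $A'$. That field contains $k_s$, so it is $\ell$. Hence $A=A'+\MI_{A'}A$, and $A=A'$.
\end{proof}

We lift these generators so that one of them has a pole at each of the other extensions of $\nu$. A similar use of the Chinese remainder theorem, credited there to Roquette, occurs in the proof of \cite[Theorem 1.4]{KN}.

\begin{Prop}\label{lift}
Let $L|K$ be finite, assume \ding{182}, and put $r=\max\{1,\delta(\omega|\nu)\}$. Let $D$ be the integral closure of $V$ in $L$. For $2\le i\le m$, let $Q_i\subseteq\mathfrak M_i$ be a prime of $D$ not contained in $\mathfrak M_1$ (for instance $Q_i=\mathfrak M_i$). Then there are $x_1,\ldots,x_r\in W$ such that
\[
W=V[x_1,\ldots,x_r]_\omega\quad\mbox{and}\quad x_1\notin D_{Q_i}\mbox{ for }2\le i\le m.
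\]
\end{Prop}
\begin{proof}
By Lemma \ref{artin}, the $k$-algebra $A=W/\MI_\nu W$ has generators $y_1,\ldots,y_r$. The ideal $I=D\cap\MI_\nu W$ has radical $\mathfrak M_1$. Hence $D/I=A$, and $I$ is comaximal with $J=Q_2\cap\cdots\cap Q_m$ (where $J=D$ if $m=1$). Choose $z,u\in D$ with
\[
z\equiv y_1,\ u\equiv1\pmod I\qquad\mbox{and}\qquad z\equiv1,\ u\equiv0\pmod J.
\]
Then $x_1=z/u$ lies in $W$ and lifts $y_1$. For $i\ge2$ it does not lie in $D_{Q_i}$, nor therefore in $W_i$. Let $x_2,\ldots,x_r\in W$ be any lifts of $y_2,\ldots,y_r$, and put $T=V[x_1,\ldots,x_r]_\omega$.

A valuation ring of $L$ which dominates $T$ dominates $V$, so it is one of the $W_i$. It contains $x_1$, so it is $W$. Consequently $W$ is the integral closure of $T$ in $L$. Write $W=V[Y]_\omega$ with $Y$ finite. Since $W$ is integral over $T[Y]$, the latter ring is local and dominated by $W$. So $W=T[Y]_\omega=T[Y]$ is a finite $T$-module. Finally $W=T+\MI_\nu W$, and Nakayama's lemma gives $W=T$.
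\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoB} \textbf{(i)}]
Write $\delta=\delta(\omega|\nu)$. If $W=V[x_1,\ldots,x_r]_\omega$, then the $dx_i$ generate $\Omega_{W|V}$ and the $x_i$ generate $L|K$. So $r\ge\delta$ and $r\ge n$, and $r=n$ is possible exactly when $W$ is a localization of a polynomial ring over $V$.

For the upper bound, take $t$ from Proposition \ref{reduce} and let $R=V[t]_\omega$. This is the valuation ring of $\omega$ on $K(t)$, and $L|K(t)$ is finite. The space $\Omega_{W|R}\otimes\ell$ is the quotient of $\Omega_{W|V}\otimes\ell$ by the span of the $dt_i$, so it has dimension $\delta-n$. Proposition \ref{lift}, applied over $R$, gives
\[
\mu(\omega|\nu)\le n+\max\{1,\delta-n\}=\max\{n+1,\delta\}.
\]

It remains to count relations. Let $W=V[x_1,\ldots,x_r]_\omega=S/J$, where $S$ is the localization of $V[Y_1,\ldots,Y_r]$ at the preimage of $\MI_\omega$. By Theorem \ref{Nagata} \textbf{(i)}, $J$ is finitely generated. Since $W$ is flat over $V$, the kernel of $S/\MI_\nu S\to A=W/\MI_\nu W$ is $J/\MI_\nu J$. The ring $S/\MI_\nu S$ is regular of dimension $r-\trdeg_k\ell$, and $\dim A=n-\trdeg_k\ell$ by Theorem \ref{Nagata} \textbf{(ii)}. As a noetherian quotient of a valuation ring, $A$ has principal maximal ideal, so it is a complete intersection. Therefore $J/\MI_\nu J$ is generated by $r-n$ elements \cite[Theorem 21.2]{Mat}, and so is $J$ by Nakayama's lemma.
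\end{proof}

\begin{Prop}\label{delta}
Assume \ding{182}, and let $s=\dim_\ell\Omega_{\ell|k}$ and $A=W/\MI_\nu W$. If $A\ne\ell$ and the map $A/\MI_A^2\to\ell$ has a $k$-algebra section, then $\delta(\omega|\nu)=s+1$. Otherwise $\delta(\omega|\nu)=s$.
\end{Prop}
\begin{proof}
We have $\Omega_{W|V}\otimes\ell=\Omega_{A|k}\otimes\ell$ and an exact sequence
\[
\MI_A/\MI_A^2\lra\Omega_{A|k}\otimes\ell\lra\Omega_{\ell|k}\lra0.
\]
The first term has dimension $0$ if $A=\ell$, and $1$ otherwise. The first map is injective if and only if a section exists \cite[Proposition 16.12]{Eis}.
\end{proof}

\subsection{Infinitely many generators}
\begin{proof}[Proof of Theorem \ref{TeoB} \textbf{(ii)}]
Let $\lambda=\max\{\aleph_0,\rho(L|K),c(\omega|\nu)\}$. Suppose that $W=V[X]_\omega$. Then $X$ is infinite and generates $L|K$. By Lemma \ref{base}, $W'$ is the union of the rings $V^h[Y]_\omega$ with $Y\subseteq X$ finite. By Lemma \ref{ML}, every $U\cap W'$ is then generated by at most $|X|$ elements, so $c(\omega|\nu)\le|X|$ by Lemma \ref{dist}. This shows that $\mu(\omega|\nu)\ge\lambda$.

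For the other inequality we first work over $V^h$. Choose a $K^h$-subalgebra $A$ of $L'$ with quotient field $L'$ and vector space dimension at most $\lambda$. Elements whose values are incongruent modulo $\Gamma_\nu$ are linearly independent over $K^h$. So the values of $A\setminus\{0\}$ meet at most $\lambda$ classes of $\Gamma_\omega/\Gamma_\nu$, and since these generate the group, $|\Gamma_\omega/\Gamma_\nu|\le\lambda$. After adjoining at most $\lambda$ elements to $A$, we may suppose that $\omega(A\setminus\{0\})=\Gamma_\omega$.

Every element of $W'$ is now a fraction of elements of $A$ whose denominator has value zero. Thus $W'=(A\cap W')_\omega$. As $A$ is a union of at most $\lambda$ finite dimensional subspaces, Lemma \ref{dist} shows that the $V^h$-module $A\cap W'$ is generated by at most $\lambda$ elements. By Lemma \ref{base}, each of them lies in $V^h[Y]_\omega$ for some finite $Y\subseteq W$. Adding field generators, we obtain $X_0\subseteq W$ with
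\[
|X_0|\le\lambda,\qquad W'=V^h[X_0]_\omega\qquad\mbox{and}\qquad L=K(X_0).
\]

We now descend to $V$. For finite $Y\subseteq W$, the kernel of $H(Y)\to W'$ is finitely generated, by Theorem \ref{Nagata} \textbf{(i)} applied to the module $V^h[Y]$ over $V[Y]\otimes_VV^h$. By Lemma \ref{base} this kernel maps to zero in $H(W)$. So it maps to zero in $H(Y^*)$ for some finite set $Y^*$ with $Y\subseteq Y^*\subseteq W$. Let $X_{j+1}$ be the union of the $Y^*$ over the finite subsets $Y$ of $X_j$, and let $X=\bigcup_{j\ge0}X_j$. Then $|X|\le\lambda$. The map $H(X)\to W'$ is injective by construction, and it is surjective because $X\supseteq X_0$.

The homomorphism $V[X]_\omega\to H(X)=W'$ is flat and local, hence faithfully flat. Therefore $V[X]_\omega=W'\cap K(X)=W$, and $\mu(\omega|\nu)\le\lambda$.

Finally, let $\omega|\nu$ be of Gauss type. Then $\rho(L|K)$ is finite. Since \ding{182} fails, Theorem \ref{TeoA} shows that $\nu$ is nontrivial and $c(\omega|\nu)>1$. So $c(\omega|\nu)$ is infinite and equals $\lambda$.
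\end{proof}

\section{Proof of Theorem \ref{TeoC}}\label{SecC}

For $0\ne a\in\MI_{\omega_i}$, the overring $W_i[1/a]$ of $W_i$ corresponds to the smallest convex subgroup containing $\omega_i(a)$. So $\Delta_i$ is principal if and only if $WW_i=W_i[1/a]$ for some such $a$.

Suppose that $W=V[X]$ with $X$ finite. The $k$-algebra $W/\MI_\nu W$ is local and finitely generated, so it has dimension zero. By Theorem \ref{Nagata} \textbf{(ii)} we get $n=0$, and $L|K$ is finite. Theorem \ref{Datta} gives $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$. Let $i\ge2$, and take $x\in X$ with $\omega_i(x)$ least. This value is negative because $W\not\subseteq W_i$, and $WW_i=W_i[X]=W_i[x]$. Hence $\Delta_i$ is principal.

Conversely, assume the listed conditions. Then \ding{182} holds by Theorem \ref{Datta}. We may suppose that $L\ne K$, so that $\mu(\omega|\nu)$ equals $r=\max\{1,\delta(\omega|\nu)\}$ by Theorem \ref{TeoB}. For $i\ge2$ write $WW_i=W_i[1/a_i]$ with $0\ne a_i\in\MI_{\omega_i}$, and consider the prime
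\[
Q_i=D\cap\sqrt{a_iW_i}
\]
of the integral closure $D$ of $V$ in $L$. The ring $D_{Q_i}$ is the largest overring of $W_i$ in which $a_i$ is not a unit. In particular it does not contain $W$, so $Q_i\not\subseteq\mathfrak M_1$. Take $x_1,\ldots,x_r$ from Proposition \ref{lift} for these primes, and let $B=V[x_1,\ldots,x_r]$.

Let $\VR$ be a valuation ring of $L$ containing $B$. It contains $D$, hence some $W_i$. If $i\ge2$, then $\VR\not\subseteq D_{Q_i}$ because $x_1\in\VR$. So $a_i$ is a unit in $\VR$, and $\VR\supseteq W_i[1/a_i]\supseteq W$. Thus $\VR\supseteq W$ in all cases, and $W$ is integral over $B$. It follows that $B$ is local and dominated by $W$. Therefore $B=B_\omega=W$.\qed

\section{Proof of Theorem \ref{TeoD}}\label{SecD}

\subsection{The integral closure of a polynomial ring}
In this subsection $C=V[t_1,\ldots,t_n]$ is a polynomial ring and $D$ is its integral closure in a finite extension $L$ of $K(t)$. Let $G=C_{\MI_\nu C}$ be the ring of the Gauss valuation. For a $C$-subalgebra $E$ of $L$ we consider the localizations $E_K=E\cdot K[t]$ and $E_G=E\cdot G$.

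For a prime $\PI$ of $V$, the smallest prime of $C$ over $\PI$ is $\PI C$. By going-down and incomparability, the generic primes of $D$ over $\PI$ are exactly those lying over $\PI C$. Since $C_{\PI C}$ is the ring of the Gauss extension of $V_\PI$, their local rings are valuation rings of Gauss type over $V_\PI$. By Lemma \ref{gauss}, for a generic prime $P$,
\begin{equation}\label{good}
P\mbox{ is good}\Llr D_P\mbox{ is essentially finitely generated over }V.
\end{equation}
The primes of $G$ are the $\PI G$, so the generic primes of $D$ correspond to the primes of $D_G$.

The next lemma uses the familiar device of passing to the double dual.

\begin{Lema}\label{hull}
If $E\subseteq D$ is a finite $C$-subalgebra with $E_K=D_K$, then $E_K\cap E_G$ is a finite $C$-module.
\end{Lema}
\begin{proof}
Let $M$ be a finite torsion-free $C$-module. By Theorem \ref{Nagata} \textbf{(i)} it is finitely presented, so $M^*=\Hom_C(M,C)$ is the kernel of a map between finite free modules. The image of this map is finitely presented for the same reason, so $M^*$ is finite. In particular $E^*$ and $E^{**}$ are finite. Regard generators $\varphi_1,\ldots,\varphi_r$ of $E^*$ as $K(t)$-linear forms on $L$. Then
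\[
E^{**}=\{z\in L\mid\varphi_i(z)\in C\mbox{ for all }i\}.
\]

Since $E$ is finitely presented, the $\varphi_i$ generate the dual of every localization of $E$ at a multiplicative subset of $C$. The $G$-module $E_G$ is free, so $z\in E_G$ if and only if all $\varphi_i(z)\in G$. For the same reason, if $\mathfrak r$ is a height one prime of $K[t]$, then $z\in(E_K)_{\mathfrak r}$ if and only if all $\varphi_i(z)\in K[t]_{\mathfrak r}$. Integrality is tested on the coefficients of the minimal polynomial, so $E_K=D_K$ is the intersection in $L$ of the rings $(D_K)_{\mathfrak r}$. Hence $z\in E_K$ if and only if all $\varphi_i(z)\in K[t]$. As $K[t]\cap G=C$, we conclude that $E_K\cap E_G=E^{**}$.
\end{proof}

\begin{Prop}\label{glue}
Let $E_0\subseteq D$ be a finite $C$-subalgebra and $\Sigma\subseteq E_0\setminus\{0\}$ a multiplicative set. If every generic prime of $D$ disjoint from $\Sigma$ is good, then $\Sigma^{-1}D=\Sigma^{-1}E'$ for a finite $C$-algebra $E'$ with $E_0\subseteq E'\subseteq D$.
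\end{Prop}
\begin{proof}
The ring $D_G$ is the integral closure of a valuation ring in a finite extension, so its spectrum is a finite union of chains. Hence $\Sigma^{-1}D_G$ has finitely many maximal ideals. They come from good primes $P_1,\ldots,P_r$ of $D$. Choose a finite $C$-algebra $E$, with $E_0\subseteq E\subseteq D$, such that
\begin{description}
\item[(a)] $E_K=D_K$;
\item[(b)] $D_{P_j}=E_{P_j\cap E}$ for every $j$;
\item[(c)] the primes $P_j\cap E$ are distinct.
\end{description}
Each condition holds once $E$ contains a suitable finite subset of $D$. For \textbf{(a)} this is because $D_K$ is finite over $K[t]$. For \textbf{(b)}, by (\ref{good}), it suffices to adjoin the numerators and denominators of finitely many elements of $D_{P_j}$.

The extension $\Sigma^{-1}E_G\subseteq\Sigma^{-1}D_G$ is integral. By \textbf{(c)}, a maximal ideal $\NI$ of the smaller ring lies under exactly one prime of the larger, say the one given by $P_j$. By \textbf{(b)}, both rings become $D_{P_j}$ after localizing at $\NI$. So the two rings are equal.

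By Lemma \ref{hull}, the ring $E'=E_K\cap E_G$ is finite over $C$, and hence contained in $D$. Localization commutes with finite intersections, so
\[
\Sigma^{-1}D\subseteq\Sigma^{-1}D_K\cap\Sigma^{-1}D_G=\Sigma^{-1}E_K\cap\Sigma^{-1}E_G=\Sigma^{-1}E'.\qedhere
\]
\end{proof}

\subsection{The general case}
After adjoining finitely many elements of $\widetilde B$ to $B$, we may suppose that both rings have the same quotient field $L$. Let $\QI$ be a prime of $B$ and $\PI=\QI\cap V$. Apply Lemma \ref{noether} to $V_\PI\subseteq B\otimes_VV_\PI$, and multiply the $t_i$ by units of $V_\PI$ so that they lie in $B$. Then $B$ is quasi-finite at $\QI$ over $C=V[t]$. With $D$ as above, Theorem \ref{ZMT} gives
\begin{equation}\label{chart}
\widetilde B_g=D_g\quad\mbox{for some }g\in(B\cap D)\setminus\QI.
\end{equation}
The primes of this ring which are generic in $\widetilde B$ are those which are generic in $D$. So the local rings at the generic primes of $\widetilde B$ are valuation rings of Gauss type, as announced, and (\ref{good}) holds for $\widetilde B$. Essential finite generation passes to localizations, which proves necessity in both parts of the theorem.

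Suppose that all generic primes of $\widetilde B$ are good. Apply Proposition \ref{glue} to $E_0=C[g]$ and the powers of $g$. It shows that $\widetilde B_g$ is a finitely generated $V$-algebra. Being integral over $B_g$, it is a finite $B_g$-module. As $\QI$ varies, finitely many of the elements $g$ generate the unit ideal of $B$. This proves \textbf{(ii)}.

To prove sufficiency in \textbf{(i)}, use (\ref{chart}) with $\QI=Q\cap B$ to reduce to the case $\widetilde B=D$. The primes of $D$ over $Q\cap C$ are finite in number and pairwise incomparable. Choose $y\in Q$ lying in none of the others, and put
\[
E_0=C[y],\qquad\QI_0=Q\cap E_0,\qquad\Sigma=E_0\setminus\QI_0.
\]
Then $Q$ is the only prime of $D$ over $\QI_0$, so $\Sigma^{-1}D=D_Q$. By Proposition \ref{glue}, it is enough to show that every generic prime $P\subseteq Q$ is good, whatever $\PI=P\cap V$ may be.

The domain $E_0/(P\cap E_0)$ is a finite extension of $(V/\PI)[t]$. Let $\PI'\subseteq\QI_0$ be a prime of $E_0$ minimal over $(P\cap E_0)+\MI_\nu E_0$. Theorem \ref{Nagata} \textbf{(ii)}, applied over $V/\PI$, gives $\dim E_0/\PI'=n$. Since $E_0/\PI'$ is finite over the quotient $C/(\PI'\cap C)$ of $k[t]$, we get $\PI'\cap C=\MI_\nu C$.

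By going-up, there are primes $P\subseteq P'\subseteq Q'$ of $D$ with $P'$ over $\PI'$ and $Q'$ over $\QI_0$. Necessarily $Q'=Q$. So $P'$ is a generic prime over $\MI_\nu$ contained in $Q$, and it is good by hypothesis. As $D_P$ is a localization of $D_{P'}$, (\ref{good}) shows that $P$ is good.\qed

\end{document}
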